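\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S}
\newcommand{\LL}{\mathcal L}
\newcommand{\Aop}{\mathcal A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The Nitsche inequality in Hadamard manifolds]{The sharp Nitsche inequality for harmonic mappings into Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58E20, Secondary 31B05, 53C20}

\begin{abstract}
We show that if the shell $1<|x|<R$ in $\R^n$ admits a harmonic
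homeomorphism onto a geodesic shell with radii $a<b$ in a Hadamard
manifold, then $b/a\ge((n-1)R+R^{1-n})/n$. The constant is best
possible for every target manifold, and equality forces the outer
ball to be flat and the mapping to be radial. This carries the
Nitsche conjecture, in every dimension, from Euclidean targets to
arbitrary simply connected targets of nonpositive curvature. The
source may be any rotationally symmetric shell, and a sharp bound
also holds for noninjective mappings.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Harmonic mappings into Hadamard manifolds}
Throughout the paper $n\ge2$, $\Sph$ is the unit sphere of $\R^n$,
and $N$ is an $n$-dimensional \emph{Hadamard manifold}, that is, a
complete simply connected Riemannian manifold of nonpositive
sectional curvature. We write $B(o,a)$ for the open geodesic ball.
For $q\in N$ the exponential map $\exp_q:T_qN\to N$ is a
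diffeomorphism, and its inverse is denoted by $\log_q$. A
\emph{geodesic shell with radii $a$ and $b$} is a domain
\begin{equation}\label{target}
\Omega=B(o',b)\setminus\overline{B(o,a)},\qquad\text{where } a>0
\text{ and }\overline{B(o,a)}\subset B(o',b).
\end{equation}
The centers $o$ and $o'$ need not coincide.

A smooth mapping $h$ of a Riemannian manifold $M$ into $N$ is
\emph{harmonic} if, in coordinates on $N$,
\begin{equation}\label{system}
\Delta_Mh^k+\sum_{i,j}\Gamma^k_{ij}(h)\left<\nabla h^i,\nabla
h^j\right>=0,\qquad k=1,\dots,n.
\end{equation}

Let $f:\Sph\to N$ be continuous. Its \emph{circumradius} is
$$\rad f=\inf_{q\in N}\max_{\omega\in\Sph}\dist(f(\omega),q).$$ We
say that $f$ \emph{encloses} the ball $B(o,\varrho)$, $\varrho>0$, if
$f$ omits this ball and the mapping $\log_of/|\log_of|$ of $\Sph$ into
the unit sphere of $T_oN$ has nonzero degree.

\subsection{Rotationally symmetric shells}
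The source of our mappings is
$$M=(r_1,r_2)\times\Sph\quad\text{with the metric}\quad
dr^2+\psi(r)^2g_{\Sph},$$ where $\psi$ is smooth and positive on the
compact interval $[r_1,r_2]$. The choices $\psi=r$, $\sinh r$, $\sin
r$ give the round shells of the three space forms. We have
\begin{equation}\label{lap}
\psi^2\Delta_M=\LL+\Delta_{\Sph},\qquad\text{where}\quad \LL
y=\psi^2y''+(n-1)\psi\psi'y'.
\end{equation}
Hence the radial mapping $(r,\omega)\mapsto H(r)\omega\in\R^n$ is
harmonic exactly when
\begin{equation}\label{ode}
\LL H=(n-1)H,\quad\text{that is,}\quad
(\psi^{n-1}H')'=(n-1)\psi^{n-3}H.
\end{equation}
Let $H_0$ and $H_1$ be the solutions with
$$H_0(r_1)=0,\quad H_0'(r_1)=1,\qquad H_1(r_1)=1,\quad H_1'(r_1)=0.$$
By \eqref{ode}, both are positive on $(r_1,r_2]$, and $H_0'>0$,
$H_1'\ge0$ on $[r_1,r_2]$. In particular, the values of a solution at
$r_1$ and at one other point can be prescribed, and they determine it.
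If these two values are nonnegative, then so is the solution between
the two points, since it has no negative interior minimum. We denote
by $H_{a,b}$ the solution equal to $a$ at $r_1$ and to $b$ at $r_2$.

The \emph{Nitsche constant} of $M$ is
$$\Lambda=H_1(r_2).$$
The function $H_{a,b}$, $a>0$, is increasing if and only if
$b\ge\Lambda a$. In a space form $(\psi'/\psi)'=-\psi^{-2}$, so
\eqref{ode} says that $H'+(n-1)H\psi'/\psi$ is constant. There
\begin{equation}\label{spaceform}
\Lambda=\psi(r_2)^{1-n}\left(\psi(r_1)^{n-1}+(n-1)
\frac{\psi'(r_1)}{\psi(r_1)}\int_{r_1}^{r_2}\psi^{n-1}\,dr\right).
\end{equation}
For the Euclidean shell $1<|x|<R$ this becomes
\begin{equation}\label{euclid}
\Lambda=\frac{(n-1)R+R^{1-n}}{n}.
\end{equation}

\subsection{Background and statement of the main result}
In 1962 Nitsche \cite{Ni} observed that the image of a plane annulus
under a harmonic homeomorphism cannot be an arbitrarily thin round
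annulus. He conjectured that the radial mappings are extremal, in other
words that $b/a\ge(R+R^{-1})/2$. The same question arises in higher
dimensions and for curved targets. The following results are the
closest to ours.

1) In the plane, lower bounds for $b/a$ were found by Lyzzaik
\cite{Ly}, Weitsman \cite{We} and Kalaj \cite{K05}. The last paper
also treats $\R^3$.

2) The planar conjecture was proved by Iwaniec, Kovalev and Onninen
\cite{IKO}, who also conjectured a sharp bound for noninjective
mappings with nonzero winding number.

3) For Euclidean shells in $\R^n$, $n\ge3$, the bound \eqref{euclid}
was proposed by Kalaj. It was recently proved, together with the
description of the case of equality, by Deng, Li, Liu and Ma
\cite{DLLM}.

4) For curved targets, Kalaj obtained lower bounds for $b/a$, without
the sharp constant, for shells in hyperbolic $3$-space \cite{K14} and
for geodesic annuli on surfaces with an upper curvature bound
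\cite{K17}.

5) For annuli of given radii in the hyperbolic plane, the radial
hyperbolic harmonic mappings are extremal when the target is thin
enough, but not in general (Kalaj \cite{K26}).

These results leave open the problem of finding the best lower bound
for $b/a$, in terms of the source alone, for nonpositively curved
targets of dimension $n\ge3$. As far as we know, it was not known even
in the setting of \cite{K14}. We solve this problem for all Hadamard
manifolds.

\begin{theorem}\label{main}
Let $h$ be a harmonic homeomorphism of $M$ onto the geodesic shell
\eqref{target} which takes the end $r=r_1$ to the inner boundary. Then
\begin{equation}\label{nitsche}
b\ge\Lambda a.
\end{equation}
Equality holds if and only if $o'=o$, the ball $B(o,b)$ is flat, and
$$h(r,\omega)=\exp_o\bigl(aH_1(r)\,O\omega\bigr)$$ for a linear
isometry $O:\R^n\to T_oN$.

The constant $\Lambda$ cannot be increased for any $N$. Namely, if
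$\lambda>\Lambda$ and $o\in N$, then for all sufficiently small $a>0$
there is a harmonic diffeomorphism of $M$ onto $B(o,\lambda
a)\setminus\overline{B(o,a)}$ which takes the end $r=r_1$ to the inner
boundary.
\end{theorem}

\begin{remark}
Homeomorphisms with the opposite order of the ends are covered by the
substitution $r\mapsto-r$. For a Euclidean shell this replaces $R$ by
$1/R$ in \eqref{euclid}. The constant does not decrease, because
$R^{n-1}-R^{1-n}\ge(n-1)(R-R^{-1})$. So the bound \eqref{euclid} is
valid for either order. Formula \eqref{spaceform} with $\psi=\sinh r$
gives the best constant for homeomorphisms between hyperbolic shells
which preserve the order of the ends. When the source and the target
are concentric Euclidean shells, Theorem~\ref{main} is due to
\cite{IKO} for $n=2$ and to \cite{DLLM} for $n\ge3$. Our proof does
not use these results.
\end{remark}

The same argument gives a three spheres theorem, which requires
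neither injectivity nor round boundaries.

\begin{theorem}\label{three}
Let $h:M\to N$ be harmonic, and suppose that
$$\limsup_{r\to r_1}\rad h(r,\cdot)\le a,\qquad \limsup_{r\to
r_2}\rad h(r,\cdot)\le b.$$ If $h(r,\cdot)$ encloses a ball of radius
$\varrho$, then $\varrho\le H_{a,b}(r)$.
\end{theorem}

\begin{corollary}\label{noninj}
Let $h$ be a harmonic mapping of the Euclidean shell $1<|x|<R$ into
$\{y\in N: a\le\dist(y,o)\le b\}$, $a>0$, which has nonzero degree
about $o$. Then
\begin{equation}\label{fold}
\frac ba\ge\frac{R^n-1}{n\,(R-1)^{1/n}}
\left(\frac{n-1}{R^n-R}\right)^{(n-1)/n}.
\end{equation}
\end{corollary}

Both statements are sharp, as the radial mappings into $\R^n$ show.
For $n=2$ the right side of \eqref{fold} is $(R^{1/2}+R^{-1/2})/2$,
the value conjectured in \cite{IKO} for the flat target.

The proofs are completed in Section~3. The system \eqref{system} is
nonlinear, so Poisson integrals and expansions in spherical harmonics
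are not available. For the lower bounds we use only the scalar
inequalities $\Delta_M\dist^2(h,q)\ge2|dh|^2$. Scalar inequalities for
the distance from the center of the target already appear in
\cite{We,K05,K14}; here we let the point $q$ move. We measure the size
of $h(r,\cdot)$ by its largest standard deviation with respect to the
probability measures on $\Sph$ with densities proportional to
$e^{p\cdot\omega}$, $p\in\R^n$. We call this number the spread. In
Section~2 we prove a weighted Poincar\'e inequality for these measures
(Lemma~\ref{poincare}). We also show that the spread lies between the
radius of any enclosed ball and the circumradius (Lemma~\ref{sandwich}).
The main step is Lemma~\ref{barrier}, which says that the spread is a
subsolution of the linear equation \eqref{ode}. The inequalities then
follow from the maximum principle in one variable.

\section{Auxiliary results}

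\subsection{Exponential weights on the sphere}
Let $\sigma$ be the normalized surface measure on $\Sph$. For
$p\in\R^n$ let $\mu_p$ be the von Mises--Fisher measure
$$d\mu_p=\frac{e^{p\cdot\omega}\,d\sigma}{\int_{\Sph}
e^{p\cdot\omega}\,d\sigma}.$$ If $g$ is continuous on $\Sph$, then
\begin{equation}\label{conc}
\int g\,d\mu_{\kappa e}\to g(e)\quad\text{as }\kappa\to\infty,
\text{ uniformly in }e\in\Sph.
\end{equation}

In this subsection $\nabla$ and $\Delta$ act on $\Sph$. We fix
$e\in\Sph$ and $\kappa\ge0$, and put
$$x=e\cdot\omega,\qquad\mu=\mu_{\kappa e},\qquad m=m(\kappa)=\int
x\,d\mu.$$ Clearly $m(0)=0$ and $m>0$ for $\kappa>0$. For every
continuous $g$,
\begin{equation}\label{deriv}
\frac{d}{d\kappa}\int g\,d\mu=\int(x-m)g\,d\mu.
\end{equation}
Since $\Delta x=-(n-1)x$ and $|\nabla x|^2=1-x^2$, integration by parts
gives, for smooth $g$,
\begin{equation}\label{parts}
\int\Delta g\,d\mu=\int\bigl(\kappa^2(1-x^2)-(n-1)\kappa
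x\bigr)g\,d\mu.
\end{equation}

The function $m$ is a ratio of modified Bessel functions, and the next
estimate is weaker than those of Amos \cite{Am}. We include a short
proof.

\begin{lemma}\label{bessel}
The function $F(\kappa)=(n+1)m-\kappa(1-m^2)$ is positive for
$\kappa>0$.
\end{lemma}

\begin{proof}
By \eqref{parts} with $g=1$ we have $\kappa\int(1-x^2)\,d\mu=(n-1)m$.
Together with \eqref{deriv} this yields
$$\kappa m'=\kappa(1-m^2)-(n-1)m,\qquad\text{so}\qquad F=2m-\kappa m'.$$
Thus $F(0)=0$ and $F'(0)=m'(0)=1/n>0$. Suppose that $F$ has a first
positive zero $\kappa$. There $F'\le0$, $m'=2m/\kappa$ and
$1-m^2=(n+1)m/\kappa$. But then
$$F'=(n+1)m'-(1-m^2)+2\kappa mm'=\frac{(n+1)m}{\kappa}+4m^2>0,$$ a
contradiction.
\end{proof}

\begin{lemma}\label{poincare}
If $\varphi\in C^\infty(\Sph)$ and $\int\varphi\,d\mu=0$, then
\begin{equation}\label{wp}
\int|\nabla\varphi|^2\,d\mu\ge\int(n-1+\kappa x)\varphi^2\,d\mu.
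\end{equation}
\end{lemma}

\begin{proof}
For $\kappa=0$ this is the usual Poincar\'e inequality. Let
$\kappa>0$. The elliptic operator
$$\Aop\varphi=-\Delta\varphi-\kappa\nabla x\cdot\nabla\varphi
-(n-1+\kappa x)\varphi$$ is self-adjoint in $L^2(\mu)$. It has discrete
spectrum and smooth eigenfunctions, and its bilinear form is
$$Q(\varphi,\chi)=\int\bigl(\nabla\varphi\cdot\nabla\chi-(n-1+\kappa
x)\varphi\chi\bigr)\,d\mu.$$ If $\Aop\chi=\nu\chi$ and $\zeta$ is
smooth, then integration by parts gives Jacobi's identity
\begin{equation}\label{jacobi}
Q(\chi\zeta,\chi\zeta)=\int\chi^2|\nabla\zeta|^2\,d\mu
+\nu\int\chi^2\zeta^2\,d\mu.
\end{equation}

For a unit vector $v\perp e$ put $\ell_v=v\cdot\omega$. Since $\nabla
x\cdot\nabla\ell_v=-x\ell_v$, we have
\begin{equation}\label{explicit}
\Aop\ell_v=0,\qquad\Aop x=-\kappa,\qquad\Aop1=-(n-1+\kappa x).
\end{equation}
Let $t\in(0,1)$ be the root of $\kappa(1-t^2)=(n-1)t$. Then
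\begin{equation}\label{second}
\Aop(x-t)=-\kappa+(n-1)t+\kappa tx=\kappa t\,(x-t).
\end{equation}

Let $E$ be the span of the eigenfunctions with negative eigenvalues.
We claim that $\dim E\le1$. Take $\eta\in E$, and let $P_v$ be the
reflection in the hyperplane $v^\perp$, where $v\perp e$. Composition
with $P_v$ commutes with $\Aop$, so $\eta-\eta\circ P_v\in E$. This
function vanishes on the regular level set $\{\ell_v=0\}$, and
therefore has the form $\ell_v\zeta$ with $\zeta$ smooth. By
\eqref{jacobi} and \eqref{explicit}, $Q$ is nonnegative on it. As $Q$
is negative definite on $E$, we get $\eta=\eta\circ P_v$. This holds
for all $v\perp e$, so $\eta$ is constant on each level set of $x$.

If the value of $\eta$ on the regular level set $\{x=t\}$ is zero,
then $\eta=(x-t)\zeta$ with $\zeta$ smooth. Now \eqref{jacobi} and
\eqref{second} give $Q(\eta,\eta)\ge0$, so $\eta=0$. Thus evaluation on
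$\{x=t\}$ is an injective linear functional on $E$, and the claim
follows.

Finally, let $\int\varphi\,d\mu=0$. By \eqref{explicit},
$$Q(x,x)=-\kappa m<0,\qquad Q(x,\varphi)=-\kappa\int\varphi\,d\mu=0.$$
If $Q(\varphi,\varphi)$ were negative, then $Q$ would be negative
definite on a two-dimensional space. This is impossible because $\dim
E\le1$.
\end{proof}

\begin{lemma}\label{balanced}
Let $\varphi:\Sph\to\R^n$ be smooth and not identically zero. Assume
that
\begin{equation}\label{bal}
\int\varphi\,d\mu=0\qquad\text{and}\qquad
\int(x-m)|\varphi|^2\,d\mu=0.
\end{equation}
Then
\begin{equation}\label{gap}
\int\Bigl(|\nabla\varphi|^2-\frac12\Delta|\varphi|^2\Bigr)d\mu
\ge(n-1)\int|\varphi|^2\,d\mu.
\end{equation}
If equality holds, then $\kappa=0$ and $\varphi$ is the restriction of
a linear mapping.
\end{lemma}

\begin{proof}
Put $U=\int|\varphi|^2\,d\mu$, so that $\int x|\varphi|^2\,d\mu=mU$.
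Applying Lemma~\ref{poincare} to each component, we find
$$\int|\nabla\varphi|^2\,d\mu\ge(n-1+\kappa m)U.$$ From \eqref{parts}
and the inequality $x^2\ge m^2+2m(x-m)$ we get
$$\int\Delta|\varphi|^2\,d\mu\le\bigl(\kappa^2(1-m^2)-(n-1)\kappa
m\bigr)U.$$ Hence the left side of \eqref{gap} is at least
$\bigl(n-1+\frac12\kappa F(\kappa)\bigr)U$. By Lemma~\ref{bessel} this
proves \eqref{gap}, with strict inequality when $\kappa>0$. When
$\kappa=0$, equality means that the components of $\varphi$ are
spherical harmonics of degree one.
\end{proof}

\subsection{Comparison inequalities}
We need the following standard facts; see, for example, \cite{Jo}.

\begin{proposition}\label{hadamard}
Let $q\in N$.
\begin{enumerate}
\item[(i)] For $z,v\in T_qN$, the function $s\mapsto
|d(\exp_q)_{sz}v|$ is nondecreasing on $[0,\infty)$. It equals $|v|$ at
$s=0$, and it is constant if $v=z$. In particular $\log_q$ is
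$1$-Lipschitz.
\item[(ii)] The function $D=\dist^2(\cdot,q)=|\log_q|^2$ is smooth. Its
gradient at $y$ is $-2\log_yq$, and $\Hess D(\xi,\xi)\ge2|\xi|^2$. In
particular geodesic balls are convex.
\end{enumerate}
\end{proposition}

If $h:M\to N$ is harmonic, then $\Delta_M(D\circ h)$ is the trace of
$\Hess D(dh,dh)$. Therefore, for every $q\in N$, the mapping
$\Phi=\log_q\circ\,h$ satisfies
\begin{equation}\label{scalar}
\tfrac12\Delta_M|\Phi|^2\ge|dh|^2\ge|d\Phi|^2,
\end{equation}
where differentials are measured in the Hilbert--Schmidt norm.

\subsection{The spread of a mapping of the sphere}

\begin{definition}
For a continuous mapping $f:\Sph\to N$ and $p\in\R^n$ put
$$V_p(f)=\inf_{q\in N}\int\dist^2(f,q)\,d\mu_p.$$ The \emph{spread} of
$f$ is
$$\mathfrak s(f)=\sup_{p\in\R^n}V_p(f)^{1/2}.$$
\end{definition}

The infimum is attained, since the integral tends to infinity with
$q$. By Proposition~\ref{hadamard}(ii), a minimizing point $q$
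satisfies
\begin{equation}\label{bary}
\int\log_qf\,d\mu_p=0.
\end{equation}
The supremum is attained as well. Indeed, $V_p(f)$ is continuous in
$p$, because $d\mu_{p'}/d\mu_p\to1$ uniformly as $p'\to p$. Moreover,
the choice $q=f(p/|p|)$ and the uniform continuity of $f$ show that
$V_p(f)\to0$ as $|p|\to\infty$. Finally, Minkowski's inequality gives
\begin{equation}\label{cont}
|\mathfrak s(f)-\mathfrak s(\tilde f)|\le\max_{\Sph}\dist(f,\tilde f).
\end{equation}

The next lemma rests on the balancing argument known from the
eigenvalue estimates of Weinberger \cite{Wb} and Hersch \cite{He}.

\begin{lemma}\label{sandwich}
We have $\mathfrak s(f)\le\rad f$. If $f$ encloses a ball
$B(o,\varrho)$, then $\mathfrak s(f)\ge\varrho$.
\end{lemma}

\begin{proof}
The first assertion holds because each $\mu_p$ is a probability
measure. For the second, let $g=\log_of/|\log_of|$ and $G(p)=\int
g\,d\mu_p$. Suppose that $G$ has no zero. By \eqref{conc}, the mappings
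$e\mapsto G(\kappa e)/|G(\kappa e)|$, $0\le\kappa\le\infty$, then form
a homotopy from a constant to $g$. This is impossible since $g$ has
nonzero degree. So $G(p)=0$ for some $p$. For this $p$ and every $q\in
N$, Proposition~\ref{hadamard}(i) gives
\[\begin{split}
\Bigl(\int\dist^2(f,q)\,d\mu_p\Bigr)^{1/2}
&\ge\int|\log_of-\log_oq|\,d\mu_p\\
&\ge\int\left<\log_of-\log_oq,\,g\right>d\mu_p
=\int|\log_of|\,d\mu_p\ge\varrho.
\end{split}\]
Hence $V_p(f)\ge\varrho^2$.
\end{proof}

\section{Proof of the main theorem}

Let $h:M\to N$ be a harmonic mapping and put
$$u(r)=\mathfrak s\bigl(h(r,\cdot)\bigr),\qquad r_1<r<r_2.$$ By
\eqref{cont}, $u$ is continuous. We first show that $\LL u\ge(n-1)u$
in the barrier sense of Calabi \cite{Ca}. As in M.-T.~Wang \cite{Wa},
a Poincar\'e inequality is transferred to $N$ by passing to the tangent
space at the barycenter.

\begin{lemma}\label{barrier}
Suppose that $u(r_0)>0$. Then there is a smooth function $y$, defined
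near $r_0$, such that $y\le u$, $y(r_0)=u(r_0)$ and
\begin{equation}\label{sub}
\LL y(r_0)\ge(n-1)y(r_0).
\end{equation}
\end{lemma}

\begin{proof}
Choose $p=\kappa e$, with $\kappa\ge0$ and $e\in\Sph$, such that
$V_p(h(r_0,\cdot))=u(r_0)^2$. Let $q\in N$ be a point at which the
infimum defining $V_p(h(r_0,\cdot))$ is attained. We keep $q$ fixed
and set $\Phi=\log_q\circ\,h:M\to T_qN$. For $p'\in\R^n$ consider the
Euclidean variance
\[\begin{split}
W(r,p')&=\min_{z\in T_qN}\int|\Phi(r,\cdot)-z|^2\,d\mu_{p'}\\
&=\int|\Phi(r,\cdot)|^2\,d\mu_{p'}
-\Bigl|\int\Phi(r,\cdot)\,d\mu_{p'}\Bigr|^2.
\end{split}\]
It is a smooth function of $(r,p')$. Since $\log_q$ is $1$-Lipschitz,
\begin{equation}\label{below}
W(r,p')\le V_{p'}(h(r,\cdot))\le u(r)^2.
\end{equation}
Write $\mu=\mu_p$ and $c(r)=\int\Phi(r,\cdot)\,d\mu$. By \eqref{bary},
$c(r_0)=0$. As $|\Phi|=\dist(h,q)$, equality holds throughout
\eqref{below} at $(r_0,p)$.

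In particular $W(r_0,\cdot)$ has a maximum at $p$. Differentiating it
in the direction $e$, and using \eqref{deriv} and $c(r_0)=0$, we obtain
$$\int(x-m)|\Phi(r_0,\cdot)|^2\,d\mu=0.$$ Thus
$\varphi=\Phi(r_0,\cdot)$ satisfies both conditions \eqref{bal}.

Define $y(r)=W(r,p)^{1/2}$. This function is smooth near $r_0$, and it
touches $u$ from below at $r_0$. From now on all quantities are
evaluated at $r=r_0$. We have
$$\tfrac12\LL(y^2)=y\LL y+\psi^2y'^2,\qquad
\tfrac12\LL|c|^2=\psi^2|c'|^2.$$ Applying $\frac12\LL$ to
$y^2=\int|\Phi|^2d\mu-|c|^2$ and using \eqref{lap}, we get
$$y\LL y=\int\Bigl(\frac{\psi^2}{2}\Delta_M|\Phi|^2
-\frac12\Delta_{\Sph}|\Phi|^2\Bigr)d\mu-\psi^2|c'|^2-\psi^2y'^2.$$
Now $\psi^2|d\Phi|^2=\psi^2|\partial_r\Phi|^2+|\nabla_{\Sph}\Phi|^2$
and $\int|\partial_r\Phi|^2d\mu-|c'|^2=\int|\partial_r\Phi-c'|^2d\mu$.
Therefore
\begin{equation}\label{split}
y\bigl(\LL y-(n-1)y\bigr)=I_1+I_2+I_3,
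\end{equation}
where
\[\begin{split}
I_1&=\psi^2\int\Bigl(\frac12\Delta_M|\Phi|^2-|d\Phi|^2\Bigr)d\mu,\\
I_2&=\psi^2\Bigl(\int|\partial_r\Phi-c'|^2\,d\mu-y'^2\Bigr),\\
I_3&=\int\Bigl(|\nabla_{\Sph}\Phi|^2-\frac12\Delta_{\Sph}|\Phi|^2
\Bigr)d\mu-(n-1)\int|\Phi|^2\,d\mu.
\end{split}\]
By \eqref{scalar}, $I_1\ge0$. Since
\begin{equation}\label{cs}
yy'=\int\left<\Phi,\partial_r\Phi-c'\right>d\mu\qquad\text{and}\qquad
y^2=\int|\Phi|^2\,d\mu,
\end{equation}
the Cauchy--Schwarz inequality gives $I_2\ge0$. Finally $I_3\ge0$ by
Lemma~\ref{balanced}. This proves \eqref{sub}.
\end{proof}

\begin{lemma}\label{compare}
Let $r_1<s\le r_2$, and let $H$ be a solution of \eqref{ode} which is
nonnegative on $(r_1,s)$. If $\limsup(u-H)\le0$ at both ends of
$(r_1,s)$, then $u\le H$ on $(r_1,s)$.
\end{lemma}

\begin{proof}
Otherwise $u-H$ has a positive maximum at some $r_0\in(r_1,s)$. Then
$u(r_0)>0$. If $y$ is given by Lemma~\ref{barrier}, then $y-H$ also has
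a positive local maximum at $r_0$. At this point
$$0\ge\LL(y-H)\ge(n-1)(y-H)>0,$$ which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Lemma~\ref{sandwich}, $u(r)\le\rad h(r,\cdot)$. So
Lemma~\ref{compare} applies to $H=H_{a,b}$ on $(r_1,r_2)$. Using
Lemma~\ref{sandwich} once more, we obtain $\varrho\le u(r)\le
H_{a,b}(r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{noninj}]
Each $h(r,\cdot)$ encloses $B(o,a)$ and has circumradius at most $b$.
By Theorem~\ref{three}, $a\le bH_{1,1}(r)$ for $1<r<R$. Here
$$H_{1,1}(r)=\alpha r+\beta r^{1-n},\qquad
\alpha=\frac{R^{n-1}-1}{R^n-1},\qquad
\beta=\frac{R^{n-1}(R-1)}{R^n-1}.$$ This function is strictly convex on
$(0,\infty)$ and takes the same value at $1$ and at $R$. Hence its
minimum $n\,(\alpha/(n-1))^{(n-1)/n}\beta^{1/n}$ is attained in
$(1,R)$. The reciprocal of this minimum is the right side of
\eqref{fold}.
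\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The proof has four steps.

\smallskip
\noindent{\it Step 1: The inequality.} The ball $B(o',b)$ is convex and
contains $\overline{B(o,a)}$. So polar coordinates at $o$ identify
$\Omega$ with the product of an interval and a sphere, and
$\log_o/|\log_o|$ is a homotopy equivalence of $\Omega$ with the unit
sphere of $T_oN$. Since $h$ is a homeomorphism, each $h(r,\cdot)$
encloses $B(o,a)$. Moreover, uniformly in $\omega$,
\begin{equation}\label{ends}
\lim_{r\to r_1}\dist(h(r,\omega),o)=a,\qquad \lim_{r\to
r_2}\dist(h(r,\omega),o')=b.
\end{equation}
By Lemma~\ref{sandwich}, $a\le u\le b$ on $(r_1,r_2)$, and $u(r)\to a$
as $r\to r_1$.

Fix $s\in(r_1,r_2)$, and let $H$ be the solution of \eqref{ode} with
$H(r_1)=a$ and $H(s)=u(s)$. By Lemma~\ref{compare}, $a\le u\le H$ on
$(r_1,s)$. Therefore $H'(r_1)\ge0$, and
\begin{equation}\label{growth}
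u(s)=aH_1(s)+H'(r_1)H_0(s)\ge aH_1(s).
\end{equation}
Letting $s\to r_2$ we obtain \eqref{nitsche}.

\smallskip
\noindent{\it Step 2: Equality implies flatness.} Assume that
$b=\Lambda a$. Then Lemma~\ref{compare} gives $u\le aH_1$, so $u=aH_1$
by \eqref{growth}. Fix $r_0\in(r_1,r_2)$, and use the notation of the
proof of Lemma~\ref{barrier}. As $y$ touches the solution $aH_1$ from
below, at $r_0$ we have $y'/y=H_1'/H_1$ and $\LL y\le(n-1)y$. Hence
$I_1=I_2=I_3=0$ in \eqref{split}.

By Lemma~\ref{balanced}, $I_3=0$ implies that $\mu=\sigma$ and
\begin{equation}\label{ellipsoid}
h(r_0,\omega)=\exp_q(T\omega),\qquad
\int|T\omega|^2\,d\sigma=a^2H_1(r_0)^2,
\end{equation}
where $T:\R^n\to T_qN$ is linear. Since $h(r_0,\omega)\ne
h(r_0,-\omega)$, the mapping $T$ is invertible.

By Proposition~\ref{hadamard}(i), the quadratic forms
$$K_z(v)=|d(\exp_q)_zv|^2-|v|^2,\qquad z\in T_qN,$$ are nonnegative, so
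their zero sets are linear subspaces. From $I_1=0$ and \eqref{scalar}
we get $|dh|=|d\Phi|$ on $\{r=r_0\}$. Thus $K_{T\omega}$ vanishes on
the hyperplane $T(\omega^\perp)$. It also vanishes on the vector
$T\omega$, and so $K_{T\omega}=0$. By the monotonicity in
Proposition~\ref{hadamard}(i), $K_z=0$ on the whole solid ellipsoid
$\mathcal E=\{Tw:|w|\le1\}$. Consequently the curvature of $N$ vanishes
on $\exp_q(\mathcal E)$.

Let $\dist(o,o')<b'<b$. By \eqref{ends}, $h(r_0,\cdot)$ omits
$B(o',b')$ when $r_0$ is close to $r_2$. It has nonzero degree about
$o$, and hence about every point of this ball. On the other hand, its
degree about any point outside the contractible set $\exp_q(\mathcal
E)$ is zero. So $B(o',b')\subset\exp_q(\mathcal E)$. It follows that
$B(o',b)$ is flat.

\smallskip
\noindent{\it Step 3: Equality implies that $h$ is radial.} By Step~2,
$\log_{o'}$ is an isometry of $B(o',b)$ onto a Euclidean ball, and we
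identify the two. The point $q$ in \eqref{ellipsoid} is the midpoint of
$h(r_0,\omega)$ and $h(r_0,-\omega)$, so it lies in this ball. Since
$r_0$ was arbitrary, \eqref{ellipsoid} now reads
$$h(r,\omega)=q(r)+T(r)\omega.$$ The functions $q$ and $T$ are smooth,
being coefficients of $h$ in spherical harmonics. Averaging the equation
$\Delta_Mh=0$ over $\Sph$ gives $\LL q=0$, so $q$ extends smoothly to
$[r_1,r_2]$. The condition $I_2=0$ is the case of equality in the
Cauchy--Schwarz inequality applied to \eqref{cs}. It says that
$T'=(H_1'/H_1)T$. Hence $T(r)=aH_1(r)O$ for a constant linear mapping
$O$, and $\int|O\omega|^2d\sigma=1$ by \eqref{ellipsoid}.

By \eqref{ends}, $|q(r_1)-o+aO\omega|^2=a^2$ for all $\omega$.
Integrating this over $\Sph$ we find that $q(r_1)=o$, and then that $O$
is an isometry. Since $|h-o|\ge a$, with equality at $r=r_1$, and
$H_1'(r_1)=0$, we have
$$0\le\partial_r|h-o|^2\big|_{r=r_1}=2a\left<q'(r_1),O\omega\right>
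\qquad\text{for all }\omega\in\Sph.$$ Thus $q'(r_1)=0$, and $\LL q=0$
gives $q\equiv o$. At $r=r_2$ the mapping $h$ parametrizes the sphere
of radius $b$ about $o$. By \eqref{ends} this is also the sphere of
radius $b$ about $o'$, so $o'=o$. Conversely, if $o'=o$ and $h$ has the
stated form, then $b=aH_1(r_2)=\Lambda a$.

\smallskip
\noindent{\it Step 4: Sharpness in every target.} Let
$\lambda>\Lambda$. Then $H=H_{1,\lambda}$ is the sum of $H_1$ and a
positive multiple of $H_0$, so $H'>0$ on $[r_1,r_2]$. Hence
$w_0(r,\omega)=H(r)\omega$ is a harmonic diffeomorphism of $\overline
M=[r_1,r_2]\times\Sph$ onto $\{1\le|z|\le\lambda\}$.

Identify $T_oN$ with $\R^n$, and let $\Gamma_{ij}^k$ be the Christoffel
symbols of $N$ in normal coordinates at $o$. By \eqref{system}, the
mapping $\exp_o(aw)$, $a>0$, is harmonic if and only if
\begin{equation}\label{scaled}
\Delta_Mw^k+a\sum_{i,j}\Gamma^k_{ij}(aw)\left<\nabla w^i,\nabla
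w^j\right>=0,\qquad k=1,\dots,n.
\end{equation}
The left side is a $C^1$ function of $(a,w)\in\R\times
C^{2,1/2}(\overline M,\R^n)$ with values in $C^{0,1/2}(\overline
M,\R^n)$. It vanishes at $(0,w_0)$, and its derivative in $w$ at this
point is $\Delta_M$. By Schauder theory \cite[Chapter~6]{GT}, $\Delta_M$
is an isomorphism from the mappings with zero boundary values onto
$C^{0,1/2}(\overline M,\R^n)$. The implicit function theorem therefore
gives, for small $a$, solutions $w_a$ of \eqref{scaled} such that
$w_a=w_0$ on $\partial M$ and $w_a\to w_0$ in $C^2$ as $a\to0$. They
are smooth by elliptic regularity.

Embeddings of a compact manifold form an open set in $C^1$, so $w_a$
is an embedding for small $a$. Then $w_a(M)$ is a domain whose boundary
consists of the spheres $|z|=1$ and $|z|=\lambda$. Hence it is the
shell $1<|z|<\lambda$, and $\exp_o(aw_a)$ is the required
diffeomorphism.
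\end{proof}

\end{document}
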